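\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\Dt}{\mathcal D_t}
\newcommand{\bn}[1]{\langle #1\rangle}

\title{A short proof of global existence for the incompressible\\ Oldroyd-B model without damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zhai's theorem on global solutions of the undamped Oldroyd-B model in $\R^n$, $n=2,3$, for small data with low frequencies in $L^2$ and high frequencies in $L^p$. A dyadic block is measured by the $L^p$ norm of its local energy, taken over the distance that it travels before being damped. One energy identity and one bilinear estimate then cover all frequencies. The construction of the solution and its uniqueness are included.
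\end{abstract}

\section{Introduction and the main result}

We study the Cauchy problem in $\R^n$ for
\begin{equation}\label{OB}
\left\{\begin{aligned}
&\partial_t\tau+u\cdot\nabla\tau+F(\tau,\nabla u)=D(u),\\
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla\Pi=\dv\tau,\\
&\dv u=0,\qquad (u,\tau)|_{t=0}=(u_0,\tau_0).
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$, the pressure $\Pi$ and the symmetric stress tensor $\tau$. With $D(u)=\frac12(\nabla u+\nabla u^T)$, $\Omega(u)=\frac12(\nabla u-\nabla u^T)$ and $b\in[-1,1]$,
\[
F(\tau,\nabla u)=\tau\Omega(u)-\Omega(u)\tau+b\big(D(u)\tau+\tau D(u)\big).
\]
The viscosity and the coupling constants are normalized to $1$, as in \cite{Zhai}.

Oldroyd's model \cite{Oldroyd} usually carries a damping term $\beta\tau$, $\beta>0$, in the stress equation. In that case strong solutions go back to Guillop\'e and Saut \cite{GS}, and the theory in critical spaces to Chemin and Masmoudi \cite{CM} and to Zi, Fang and Zhang \cite{ZFZ}. Without damping the stress need not decay. Zhu \cite{Zhu} noticed that the pair $(u,\p\dv\tau)$, where $\p$ is the Leray projector, is still dissipated, and obtained small global smooth solutions in $\R^3$. Chen and Hao \cite{CH} reached the critical Besov spaces built on $L^2$. Zhai \cite{Zhai} then allowed the high frequencies to lie in $L^p$, which admits strongly oscillating velocities when $p>n$. His framework comes from work on compressible fluids \cite{CD,CMZ,Haspot}.

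Our purpose is to give a simpler proof of Zhai's theorem. Let $\Lambda=(-\Delta)^{1/2}$, fix any $j_0\in\Z$, and put, as in \cite{Zhai},
\[
\|f^\ell\|_{\dot B^s_{q,1}}=\sum_{j\le j_0}2^{js}\|\ddj f\|_{L^q},\qquad
\|f^h\|_{\dot B^s_{q,1}}=\sum_{j\ge j_0-2}2^{js}\|\ddj f\|_{L^q}.
\]

\begin{theorem}[{\cite[Theorem 1.2]{Zhai}}]\label{main}
Let $n=2,3$ and $2\le p\le\min(4,2n/(n-2))$, with $p\ne4$ if $n=2$. Equivalently,
\begin{equation}\label{range}
2\le p\le4,\qquad p<2n.
\end{equation}
There is $c_0>0$ with the following property. If $\dv u_0=0$, $\tau_0$ is symmetric and
\begin{equation}\label{small}
\|(u_0^\ell,\tau_0^\ell)\|_{\dot B^{n/2-1}_{2,1}}+\|u_0^h\|_{\dot B^{n/p-1}_{p,1}}+\|\tau_0^h\|_{\dot B^{n/p}_{p,1}}\le c_0,
\end{equation}
then \eqref{OB} has exactly one global solution such that, with $\phi=\Lambda^{-1}\p\dv\tau$ and for every $T>0$,
\begin{align}
&u^\ell,\tau^\ell\in C_b([0,T);\dot B^{n/2-1}_{2,1}),&&u^\ell,\phi^\ell\in L^1([0,T];\dot B^{n/2+1}_{2,1}),\label{low}\\
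&u^h\in C_b([0,T);\dot B^{n/p-1}_{p,1}),&&u^h\in L^1([0,T];\dot B^{n/p+1}_{p,1}),\label{highu}\\
&\tau^h\in C_b([0,T);\dot B^{n/p}_{p,1}),&&\phi^h\in L^1([0,T];\dot B^{n/p}_{p,1}).\label{hight}
\end{align}
\end{theorem}

\begin{remark}
The proof gives a bound that is uniform in time (Proposition \ref{apriori}). It implies
\[
\sup_{t\ge0}\big(\|(u,\tau)\|_{\dot B^{n/p-1}_{p,1}}+\|\tau\|_{\dot B^{n/p}_{p,1}}\big)
+\int_0^\infty\big(\|(u,\phi^\ell)\|_{\dot B^{n/p+1}_{p,1}}+\|\phi^h\|_{\dot B^{n/p}_{p,1}}\big)\,dt\le Cc_0 .
\]
For $p=2$ this is the estimate of \cite{CH}. For $p>2$ we obtain the $L^2$ properties \eqref{low} on every finite interval, as the theorem asserts, but do not claim that those norms are bounded independently of $T$. The proof in \cite{Zhai} displays such a bound. It relies on an inequality that fails at the frequency threshold; see Remark \ref{edge}.
\end{remark}

\noindent\textbf{Scheme of the proof and organization of the paper.}
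Set
\begin{equation}\label{unknowns}
v=\p\dv\tau,\qquad \sigma=\mathcal A\tau:=2D(\Delta^{-1}v),\qquad\rho=\tau-\sigma,\qquad w=u-2v .
\end{equation}
The multiplier $\mathcal A$ has degree zero. Since $\dv D(z)=\frac12\Delta z$ when $\dv z=0$, we have $\dv\sigma=v$ and $\mathcal AD(u)=D(u)$. The linearized system therefore gives $\partial_t\rho=0$ and
\begin{equation}\label{idea}
\tfrac12\partial_t\big(|u|^2+|w|^2+2|\sigma|^2\big)+|\nabla u|^2+2|v|^2=\dv\big(\tfrac12\nabla|u|^2+2\sigma u\big).
\end{equation}
At frequency $2^j$, the flux on the right is of size $2^{-j}+4^{-j}$ times the dissipation on the left. So we may integrate \eqref{idea} against a weight of width $R_j\gg2^{-j}+4^{-j}$ and absorb the flux. The energy near \emph{each point} then decays, and we are free to take its $L^p$ norm with respect to that point. Up to normalization, the resulting norm lies between $L^2$ and $L^p$. It is equivalent to $L^p$ at high frequencies, where $R_j$ is comparable to the wavelength.

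The proof in \cite{Zhai}, the only one known to us for $p>2$, uses two $L^2$ energy arguments below a threshold and an $L^p$ analysis with an effective velocity above it. Several mixed $L^2$--$L^p$ product and commutator laws link the two regimes. Here there is no effective velocity, no $L^p$ theory of the heat or transport equation, and no mixed law. The only result on \eqref{OB} that we import is the local existence of smooth solutions.

The algebra behind \eqref{idea} is not new. Energies of this kind are due to Danchin \cite{Danchin} and are used, integrated over $\R^n$, in \cite{CH,Zhai}. The splitting $\tau=\sigma+\rho$ appears in Chen, Fei, Liu and Wu \cite{CFLW}. Our block norms are Wiener amalgam norms \cite{FS}, and estimating local energies is classical, for instance in Kato's uniformly local spaces \cite{Kato}. Guo, Song and Yang \cite{GSY} relax the $L^2$ condition on low frequencies for compressible fluids in another way, keeping the threshold. What we add is the frequency-dependent width $R_j$, which makes the threshold unnecessary.

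Section 2 sets up the norms and their basic estimates. Section 3 proves the theorem.

\medskip
\noindent\textbf{Notations.} We write $[A,B]=AB-BA$ and $f_j=\ddj f$. The spectrum of $f$ is the support of $\hat f$. Constants in $\lesssim$ and $\approx$ do not depend on dyadic indices, on time or on the functions involved.

\section{Preliminaries}

Let $\ddj=\varphi(2^{-j}D)$ be the usual homogeneous dyadic blocks, with $\varphi\ge0$ radial and supported in $\mathcal C=\{\frac34\le|\xi|\le\frac83\}$. Distributions are taken in $\mathcal S_h'$, so that $f=\sum_jf_j$. For this, for Bernstein's inequalities and for the completeness of $\dot B^s_{p,1}$ when $s\le n/p$, see \cite{BCD}. A \emph{block multiplier} is a family $M_j=m(2^{-j}D)$ with $m$ smooth, possibly matrix-valued, and supported in $\mathcal C$. We assume \eqref{range} throughout.

\begin{definition}
Let $K\ge1$ be a constant, to be fixed in Lemma \ref{flux}. Put
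\[
R_j=K(2^{-j}+4^{-j}),\qquad\omega_j(x)=(1+|x|/R_j)^{-2n},\qquad N_jf=(\omega_j*|f|^2)^{1/2},
\]
\[
\bn f_j=2^{jn/2}R_j^{-n/p}\|N_jf\|_{L^p},\qquad\|f\|_s=\sum_{j\in\Z}2^{js}\bn{f_j}_j,\qquad E^s=\{f:\|f\|_s<\infty\}.
\]
\end{definition}

The norm $\bn\cdot_j$ is translation invariant and increases with $|f|$. Also $\bn f_j\approx\bn f_{j+1}$, because $R_j\approx R_{j+1}$. The form of the weight gives
\begin{equation}\label{weight}
|\nabla\omega_j(x)|=\frac{2n\,\omega_j(x)}{R_j+|x|},\qquad N_jf(y+z)\le(1+|z|/R_j)^nN_jf(y).
\end{equation}
By the second property, Minkowski's inequality and $R_j\ge2^{-j}$, we have pointwise
\begin{equation}\label{mult}
N_j\big(m(2^{-j}D)f\big)\le\Big(\int|\check m(z)|(1+|z|)^n\,dz\Big)N_jf\qquad(m\in\mathcal S).
\end{equation}
In particular $N_j(Bf_j)\le C2^{jd}N_jf_j$ for every smooth homogeneous multiplier $B$ of degree $d$, with $C$ independent of $K$. Hence $\|\nabla f\|_s\approx\|f\|_{s+1}$.

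\begin{lemma}\label{compare}
{\rm(i)} $\bn f_j\lesssim2^{jn/2}\|f\|_{L^2}$ for all $j$, and $\bn f_j\lesssim2^{jn/p}\|f\|_{L^p}$ for $j\ge j_0-2$.

{\rm(ii)} If $f$ has spectrum in $\{|\xi|\le2^{j+4}\}$, then $\|f\|_{L^\infty}\lesssim2^{jn/p}\|f\|_{L^p}\lesssim\bn f_j$.
\end{lemma}

\begin{proof}
(i) By Young's inequality, $\|\omega_j*|f|^2\|_{L^{p/2}}$ is bounded both by $CR_j^{2n/p}\|f\|_{L^2}^2$ and by $CR_j^n\|f\|_{L^p}^2$. For $j\ge j_0-2$ we have $R_j\approx2^{-j}$.

(ii) The first inequality is Bernstein's. Write $f=2^{jn}\psi(2^j\cdot)*f$ with a fixed $\psi\in\mathcal S$. The Cauchy--Schwarz inequality gives $|f|\lesssim2^{jn/2}N_jf$. By \eqref{weight}, $|f|\lesssim2^{jn/2}N_jf(y)$ on $B(y,R_j)$, so
\[
\int_{B(y,R_j)}|f|^p\,dx\lesssim\big(2^{jn/2}N_jf(y)\big)^{p-2}\,\big(N_jf(y)\big)^2 .
\]
Integrating in $y$ gives $R_j^n\|f\|_{L^p}^p\lesssim2^{jn(p/2-1)}\|N_jf\|_{L^p}^p$, which is the claim.
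\end{proof}

It follows that
\begin{equation}\label{sandwich}
\|f\|_{\dot B^{n/p+s}_{p,1}}\lesssim\|f\|_s\lesssim\|f^\ell\|_{\dot B^{n/2+s}_{2,1}}+\|f^h\|_{\dot B^{n/p+s}_{p,1}},
\qquad\|f\|_{L^\infty}\lesssim\|f\|_0\le\|f\|_{-1}^{1/2}\|f\|_1^{1/2}.
\end{equation}
The first inequality and Fatou's lemma show that $E^{-1}$ and $E^0$ are complete.

\begin{lemma}\label{bilinear}
Let $s\in\{-1,0\}$, let $M_j$ be a block multiplier, and let $\dv u=0$. Then
\[
\|gf\|_s\lesssim\|g\|_0\|f\|_s,\qquad\sum_j2^{js}\bn{[u\cdot\nabla,M_j]f}_j\lesssim\|u\|_1\|f\|_s .
\]
\end{lemma}

\begin{proof}
For the product put $T_jf=\ddj(gf)$. For the commutator put $T_j=[M_j,u\cdot\nabla]$ and $g=\nabla u$. Let $\gamma_l=\sum_{|i-l|\le2}\bn{g_i}_i$. We claim that in both cases
\begin{equation}\label{three}
\bn{T_jf_k}_j\lesssim\bn{f_k}_k\times
\begin{cases}
\|g\|_{L^\infty},&|j-k|\le2,\\
\gamma_j,&j\ge k+3,\\
2^{2n(j-k)/p}\,\gamma_k,&j\le k-3.
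\end{cases}
\end{equation}
Since $-2n/p<s\le0$, this gives $\sum_j2^{js}\bn{T_jf_k}_j\lesssim\|g\|_0\,2^{ks}\bn{f_k}_k$, and we conclude by summing in $k$.

Let $|j-k|\le2$. For the product, use \eqref{mult}. For the commutator, let $h_j$ be the kernel of $M_j$. Then
\[
|T_jf_k(x)|\le\|\nabla u\|_{L^\infty}\int|z|\,|h_j(z)|\,|\nabla f_k(x-z)|\,dz,
\]
and $\int|z||h_j|\,dz\lesssim2^{-j}$, while $\bn{\nabla f_k}_j\lesssim2^k\bn{f_k}_k$.

Let $|j-k|\ge3$ and $l=\max(j,k)$. Now $M_jf_k=0$, so the commutator equals $M_j\dv(u\otimes f_k)$. Only the frequencies $\frac5{12}2^l\le|\xi|\le3\cdot2^l$ of $g$ or $u$ contribute to $T_jf_k$. Hence in both cases
\[
T_jf_k=M_j'(\tilde g\otimes f_k),\qquad\text{where}\quad\tilde g=\sum_{|i-l|\le2}g_i\quad\text{or}\quad\tilde g=2^j\sum_{|i-l|\le2}u_i ,
\]
$M_j'$ is a block multiplier and $\bn{\tilde g}_l\lesssim\gamma_l$. If $l=j$, then $\bn{T_jf_k}_j\lesssim\bn{\tilde g}_j\|f_k\|_{L^\infty}\lesssim\gamma_j\bn{f_k}_k$. If $l=k$, we use Lemma \ref{compare} and Bernstein's inequality from $L^{p/2}$ to $L^2$, which is allowed because $2\le p\le4$:
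\[
\bn{T_jf_k}_j\lesssim2^{jn/2}\|T_jf_k\|_{L^2}\lesssim2^{2jn/p}\|\tilde g\|_{L^p}\|f_k\|_{L^p}\lesssim2^{2n(j-k)/p}\gamma_k\bn{f_k}_k .\qedhere
\]
\end{proof}

\begin{remark}\label{edge}
The first case of \eqref{three} uses $\bn\cdot_j\approx\bn\cdot_{j+1}$, which is lost when the norm jumps from $L^2$ to $L^p$. For $j_0=0$, Lemma 2.9 in the arXiv version of \cite{Zhai} implies
\[
\|[\dot\Delta_0,u\cdot\nabla]f\|_{L^2}\lesssim\|\nabla u\|_{\dot B^{n/p}_{p,1}}\big(\|f^\ell\|_{\dot B^{n/2-1}_{2,1}}+\|f^h\|_{\dot B^{n/p-1}_{p,1}}\big).
\]
This is false for $p>2$. Take $u=\varepsilon^{-1}U(\varepsilon x)$ and $f=\varepsilon^{n/2}a(\varepsilon x)e^{irx_1}$, where $U\in\mathcal S$ is divergence free, $\hat a\in C_c^\infty$, $a\,\partial_1U_1\not\equiv0$, and $r$ is near the outer radius of $\operatorname{supp}\varphi$. As $\varepsilon\to0$, the left side tends to $r|\varphi'(r)|\,\|a\,\partial_1U_1\|_{L^2}$, while the right side is at most $C\varphi(r)+o(1)$. By Gronwall's lemma, $|\varphi'|\le C\varphi$ cannot hold near the edge of the support. This remark is not used below.
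\end{remark}

The next lemma absorbs the flux in \eqref{idea}. It is the reason for the choice of $R_j$.

\begin{lemma}\label{flux}
One can fix $K$ so that the following holds for all $j$. If $z,v$ are bounded vector fields with spectrum in $2^j\mathcal C$ and $\sigma=2D(\Delta^{-1}v)$, then pointwise
\[
\omega_j*(z\cdot\Delta z)\le-\tfrac34(N_j\nabla z)^2\le-c4^j(N_jz)^2,\qquad
|\omega_j*\dv(\sigma z)|\le\tfrac14\,(N_j\nabla z)(N_jv).
\]
\end{lemma}

\begin{proof}
By \eqref{mult}, $N_jz\le C2^{-j}N_j\nabla z$ and $N_j\sigma\le C2^{-j}N_jv$, with $C$ independent of $K$. Integrate by parts and use $|\nabla\omega_j|\le2n\omega_j/R_j$ and the Cauchy--Schwarz inequality:
\[
\omega_j*(z\cdot\Delta z)\le\Big(-1+\frac{C}{2^jR_j}\Big)(N_j\nabla z)^2,\qquad
|\omega_j*\dv(\sigma z)|\le\frac{C}{4^jR_j}(N_j\nabla z)(N_jv).
\]
Both denominators are at least $K$.
\end{proof}

Convection is handled by letting the center of the weight move with the fluid.

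\begin{lemma}\label{energy}
Let $u\in L^1(0,T;W^{1,\infty})$ be divergence free, $\Dt=\partial_t+u\cdot\nabla$ and $V(t)=\int_0^t\|\nabla u\|_{L^\infty}dt'$. Suppose that $Z\in W^{1,1}(0,T;W^{1,\infty})$ satisfies
\[
\tfrac12\Dt|Z|^2=Q+Z\cdot h,\qquad\omega_j*Q\le-\mu(N_jZ)^2
\]
for a constant $\mu\ge0$. Then
\[
\bn{Z(t)}_j\le e^{nV(t)}\Big(e^{-\mu t}\bn{Z(0)}_j+\int_0^te^{-\mu(t-t')}\bn{h(t')}_j\,dt'\Big).
\]
In particular, $\sup_{[0,t]}\bn Z_j+\mu\int_0^t\bn Z_j\,dt'\le2e^{nV(t)}\big(\bn{Z(0)}_j+\int_0^t\bn h_j\,dt'\big)$.
\end{lemma}

\begin{proof}
Let $\Phi=\Phi_t(y)$ be the flow of $u$ and $a(t,y)=(N_jZ(t))(\Phi)$. Since $\dv u=0$,
\[
\partial_t(a^2)=(\omega_j*\Dt|Z|^2)(\Phi)+\int\big(u(x)-u(\Phi)\big)\cdot\nabla\omega_j(x-\Phi)\,|Z(x)|^2\,dx .
\]
By \eqref{weight}, the last integral is at most $2n\|\nabla u\|_{L^\infty}a^2$. Therefore
\[
\tfrac12\partial_t(a^2)+\mu a^2\le n\|\nabla u\|_{L^\infty}a^2+a\,(N_jh)(\Phi).
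\]
Apply Gronwall's lemma to $a$ for fixed $y$, and then take the $L^p$ norm in $y$. The result follows because $\Phi_t$ preserves Lebesgue measure.
\end{proof}

Finally we recall the classical local theory for smooth data; see \cite{CM}.

\begin{lemma}\label{local}
If $u_0,\tau_0\in\bigcap_mH^m$, $\dv u_0=0$ and $\tau_0$ is symmetric, then \eqref{OB} has a maximal solution in $\bigcap_mC([0,T^*);H^m)$. If $T^*<\infty$, then $\int_0^{T^*}(\|\nabla u\|_{L^\infty}+\|\tau\|_{L^\infty}^2)\,dt=\infty$.
\end{lemma}

Neither damping nor smallness plays a role here. The lemma follows by Friedrichs' method from the standard estimate
\[
\frac d{dt}\|(u,\tau)\|_{H^m}^2+\|\nabla u\|_{H^m}^2\le C_m\big(\|\nabla u\|_{L^\infty}+\|\tau\|_{L^\infty}^2\big)\|(u,\tau)\|_{H^m}^2 .
\]

\section{The proof of Theorem \ref{main}}

Let $\mathcal E_T$ be the class of pairs with
\[
u\in C([0,T];E^{-1})\cap L^1(0,T;E^1),\qquad\tau\in C([0,T];E^{-1}\cap E^0).
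\]
By \eqref{sandwich}, such a velocity lies in $L^2_T(E^0)\cap L^1_T(W^{1,\infty})$, and $\tau$ is bounded. The equations then show that the dyadic blocks of a solution in $\mathcal E_T$ have the regularity required in Lemma \ref{energy}.

\subsection{The a priori estimate at all frequencies}

With the unknowns \eqref{unknowns}, define
\[
X(t)=\sum_j2^{-j}\Big\{\sup_{[0,t]}\big(\bn{u_j}_j+(1+2^j)\bn{\tau_j}_j\big)+\int_0^t\big(4^j\bn{u_j}_j+\min(2^j,4^j)\bn{\sigma_j}_j\big)dt'\Big\}.
\]
Thus $X(0)=\|u_0\|_{-1}+\|\tau_0\|_{-1}+\|\tau_0\|_0$.

\begin{proposition}\label{apriori}
There are $\varepsilon_0,C_0>0$, independent of $T$, such that every solution in $\mathcal E_T$ with $X(0)\le\varepsilon_0$ satisfies $X(T)\le C_0X(0)$.
\end{proposition}

\begin{proof}
For a multiplier $B$, put $r_j(B)=[u\cdot\nabla,\ddj B]\tau-\ddj BF(\tau,\nabla u)$. From \eqref{OB},
\begin{equation}\label{blocks}
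\Dt u_j=\Delta u_j+v_j+r_j^1,\quad\Dt w_j=v_j+r_j^2,\quad\Dt\sigma_j=D(u_j)+r_j^3,\quad\Dt\rho_j=r_j^4,
\end{equation}
where
\[
r_j^1=[u\cdot\nabla,\ddj\p]u,\qquad r_j^2=r_j^1-2r_j(\p\dv),\qquad r_j^3=r_j(\mathcal A),\qquad r_j^4=r_j(I-\mathcal A).
\]
Collect the data and the remainders in
\[
H_j=\bn{u_j(0)}_j+(1+2^j)\bn{\tau_j(0)}_j+\int_0^t\big(\bn{(r_j^1,r_j^2)}_j+(1+2^j)\bn{(r_j^3,r_j^4)}_j\big)dt'.
\]
The families $\ddj$, $\ddj\p$, $\ddj\mathcal A$ and $2^{-j}\ddj\p\dv$ are block multipliers. So Lemma \ref{bilinear} gives
\begin{equation}\label{H}
\sum_j2^{-j}H_j\lesssim X(0)+\int_0^t\|u\|_1\big(\|u\|_{-1}+\|\tau\|_{-1}+\|\tau\|_0\big)dt'<\infty .
\end{equation}

Let $Z=(u_j,w_j,\sqrt2\sigma_j)$. Since $\sigma_j$ is symmetric and $\dv\sigma_j=v_j$, \eqref{blocks} yields
\[
\tfrac12\Dt|Z|^2=Q+Z\cdot(r_j^1,r_j^2,\sqrt2r_j^3),\qquad Q=u_j\cdot\Delta u_j+2\dv(\sigma_ju_j)-2|v_j|^2 .
\]
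By \eqref{mult}, $N_jv_j\approx2^jN_j\sigma_j$, and hence $N_jZ\approx N_ju_j+(1+2^j)N_j\sigma_j$. By Lemma \ref{flux},
\[
\omega_j*Q\le-\tfrac12\big((N_j\nabla u_j)^2+(N_jv_j)^2\big)\le-c\min(1,4^j)(N_jZ)^2 .
\]
Lemma \ref{energy} now gives, for every $j\in\Z$,
\begin{equation}\label{key}
\sup_{[0,t]}\bn Z_j+\min(1,4^j)\int_0^t\bn Z_j\,dt'\lesssim e^{nV}H_j .
\end{equation}

Two parts of $X$ remain, and Lemma \ref{energy} supplies both. Taking $Z=\rho_j$ and $Q=0$ gives
\[
(1+2^j)\sup_{[0,t]}\bn{\rho_j}_j\lesssim e^{nV}H_j .
\]
For $j>0$, take $Z=u_j$, $Q=u_j\cdot\Delta u_j$, $\mu=c4^j$ and $h=v_j+r_j^1$. As \eqref{key} controls $\int_0^t\bn{v_j}_j\,dt'$, we get
\[
4^j\int_0^t\bn{u_j}_j\,dt'\lesssim e^{2nV}H_j .
\]
For $j\le0$ this bound is already contained in \eqref{key}.

Altogether, $X(t)\lesssim e^{2nV}\sum_j2^{-j}H_j$. By \eqref{H}, $X$ is finite, hence continuous by dominated convergence. Since $V\lesssim X$, we also get
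\[
X(t)\le Ce^{CX(t)}\big(X(0)+X(t)^2\big).
\]
The usual continuity argument finishes the proof.
\end{proof}

\subsection{The low frequencies stay in $L^2$}

This step needs no smallness. Let $q=\max(p,n)$, so that $2\le q\le4$ and $q<2n$.

\begin{proposition}\label{persist}
Let $(u,\tau)$ be a solution in $\mathcal E_T$ or in $\bigcap_mC([0,T];H^m)$. If $(u_0^\ell,\tau_0^\ell)\in\dot B^{n/2-1}_{2,1}$, then $(u^\ell,\tau^\ell)\in C([0,T];\dot B^{n/2-1}_{2,1})$.
\end{proposition}

\begin{proof}
Lemma \ref{compare} gives $\|f\|_{L^q}\lesssim\sum_j2^{-jn/q}\bn{f_j}_j\le\|f\|_{-1}+\|f\|_0$. So in either case $u\in L^2_T(L^q)$, $\nabla u\in L^1_T(L^q)$ and $\tau\in L^\infty_T(L^q)$. By H\"older's inequality, $u\otimes u$, $u\otimes\tau$ and $F(\tau,\nabla u)$ belong to $L^1_T(L^{q/2})$.

Write the system for $U=(u,\tau)$ as $\partial_tU=\mathcal LU-G$, where
\[
\mathcal LU=\big(\Delta u+\p\dv\tau,\ D(u)\big),\qquad G=\big(\p\dv(u\otimes u),\ \dv(u\otimes\tau)+F(\tau,\nabla u)\big).
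\]
By Bernstein's inequality,
\[
\sum_{j\le j_0}2^{j(n/2-1)}\|G_j\|_{L^1_T(L^2)}\lesssim\|(u\otimes u,u\otimes\tau,F)\|_{L^1_T(L^{q/2})}\sum_{j\le j_0}2^{j(2n/q-1)}<\infty .
\]
On the blocks $j\le j_0$, the operator $\mathcal L$ agrees with $L=\sum_{k\le j_0+1}\mathcal L\dot\Delta_k$. The kernel of the $k$th term has $L^1$ norm $O(2^k)$, so $L$ is bounded on both $L^q$ and $L^2$. Solving the linear differential equation in $L^q$ gives
\[
U_j(t)=e^{tL}U_j(0)-\int_0^te^{(t-t')L}G_j\,dt' .
\]
Thus $U_j\in C([0,T];L^2)$, with norm at most $e^{CT}(\|U_j(0)\|_{L^2}+\|G_j\|_{L^1_T(L^2)})$. Multiply by $2^{j(n/2-1)}$ and sum over $j\le j_0$.
\end{proof}

\subsection{The difference of two solutions}

\begin{proposition}\label{stable}
There is $\eta\in(0,1)$ with the following property. Let $(u,\tau)$ and $(u',\tau')$ be solutions in $\mathcal E_T$ with
\[
\kappa:=\|u\|_{L^1_T(E^1)}+\|(u,u')\|_{L^2_T(E^0)}+\sqrt T\big(1+\|\tau'\|_{L^\infty_T(E^0)}\big)\le\eta .
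\]
Then $(\delta u,\delta\tau)=(u-u',\tau-\tau')$ satisfies
\[
\|(\delta u,\delta\tau)\|_{L^\infty_T(E^{-1})}+\|\delta u\|_{L^2_T(E^0)}\lesssim d_0:=\|(\delta u,\delta\tau)(0)\|_{-1}.
\]
\end{proposition}

\begin{proof}
With $P=u\otimes\delta u+\delta u\otimes u'$, the equations for the difference are
\begin{align*}
\Dt\delta\tau&=D(\delta u)-\delta u\cdot\nabla\tau'-F(\delta\tau,\nabla u)-F(\tau',\nabla\delta u),\\
\partial_t\delta u-\Delta\delta u&=\p\dv(\delta\tau-P).
\end{align*}
Set $A=\|\delta u\|_{L^\infty_T(E^{-1})}+\|\delta u\|_{L^2_T(E^0)}$ and $B=\sum_j2^{-j}\sup_{[0,T]}\bn{\delta\tau_j}_j$. Apply Lemma \ref{energy} to $\delta\tau_j$ with $Q=0$, and then Lemma \ref{bilinear} with $s=-1$:
\[
B\lesssim d_0+\int_0^T\big(\|u\|_1\|\delta\tau\|_{-1}+(1+\|\tau'\|_0)\|\delta u\|_0\big)dt\lesssim d_0+\kappa(A+B).
\]
The middle expression shows that $B$ is finite. Next apply Lemma \ref{energy} to $\delta u_j$, with zero drift and $\mu=c4^j$. The function $a_j=\bn{\delta u_j}_j$ satisfies
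\[
a_j(t)\lesssim e^{-c4^jt}a_j(0)+2^j\int_0^te^{-c4^j(t-t')}\big(\bn{\delta\tau_j}_j+\bn{P_j}_j\big)dt'.
\]
By Young's inequality in time,
\[
2^{-j}\|a_j\|_{L^\infty_T}+\|a_j\|_{L^2_T}\lesssim2^{-j}a_j(0)+2^{-j}\big\|\bn{\delta\tau_j}_j\big\|_{L^2_T}+\big\|\bn{P_j}_j\big\|_{L^1_T}.
\]
Summing, and using Lemma \ref{bilinear} with $s=0$, we obtain $A\lesssim d_0+\sqrt TB+\kappa A$. Hence $A+B\lesssim d_0+\kappa(A+B)$, and it suffices to take $\eta$ small.
\end{proof}

\subsection{Completion of the proof}

\emph{Uniqueness.} By \eqref{sandwich}, a solution satisfying \eqref{low}--\eqref{hight} for all $T$ lies in every $\mathcal E_T$. Given two such solutions with the same data, cut $[0,T]$ into finitely many intervals on which $\kappa\le\eta$, and apply Proposition \ref{stable} on each in turn.

\medskip
\noindent\emph{Smooth approximations.} By \eqref{small} and \eqref{sandwich}, $X(0)\lesssim c_0$. We approximate $(u_0,\tau_0)$ in $E^{-1}\times(E^{-1}\cap E^0)$ by $L^2$ data whose spectrum lies in an annulus. First keep finitely many dyadic blocks. Then multiply by $\theta(\varepsilon x)$, where $\theta$ is real, $\hat\theta\in C_c^\infty$ and $\theta(0)=1$. As $\varepsilon\to0$, the spectrum stays in a fixed annulus, and the product converges in each norm $\bn\cdot_j$ by dominated convergence. Finally apply $\p$ to the velocity.

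Let $(u^\nu,\tau^\nu)$, $\nu\in\mathbb N$, be the solutions given by Lemma \ref{local} for these data. By Proposition \ref{persist} and \eqref{sandwich}, each belongs to $\mathcal E_T$ for every $T$ below its lifespan. If $c_0$ is small, Proposition \ref{apriori} gives $X^\nu(T)\le C_0X^\nu(0)\lesssim c_0$. This bounds $\int_0^T\|\nabla u^\nu\|_{L^\infty}dt$ and $\|\tau^\nu\|_{L^\infty}$, so these solutions are global.

\medskip
\noindent\emph{Passage to the limit.} For small $c_0$, any two of the approximate solutions satisfy $\kappa\le\eta$ on every time interval of length $\eta^2/16$. By Proposition \ref{stable}, for every $T$,
\[
(u^\nu,\tau^\nu)\to(u,\tau)\ \text{ in }C([0,T];E^{-1}),\qquad u^\nu\to u\ \text{ in }L^2_T(E^0).
\]
Each block converges uniformly in time, so Fatou's lemma gives $X(T)\le C_0X(0)$ for the limit. In particular, the series $\sum_j\tau_j$ of continuous functions converges in $E^0$ uniformly on $[0,T]$. Thus $(u,\tau)\in\mathcal E_T$. By Lemma \ref{bilinear}, the differences $u^\nu\otimes u^\nu-u\otimes u$, $u^\nu\otimes\tau^\nu-u\otimes\tau$ and
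\[
F(\tau^\nu,\nabla u^\nu)-F(\tau,\nabla u)=F(\tau^\nu-\tau,\nabla u^\nu)+F(\tau,\nabla(u^\nu-u))
\]
tend to zero in $L^1_T(E^{-1})$. Hence $(u,\tau)$ solves \eqref{OB}, with $\Pi=\Delta^{-1}\dv\dv(\tau-u\otimes u)$.

\medskip
\noindent\emph{Regularity.} The multiplier $\Lambda^{-1}\p\dv$ has degree zero, so \eqref{highu} and \eqref{hight} follow from $(u,\tau)\in\mathcal E_T$ and \eqref{sandwich}. Proposition \ref{persist} gives the first half of \eqref{low}. The second half follows from the first, because $\|f^\ell\|_{\dot B^{n/2+1}_{2,1}}\le4^{j_0}\|f^\ell\|_{\dot B^{n/2-1}_{2,1}}$. Theorem \ref{main} is proved. \qed

\end{document}
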